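\documentclass[11pt,reqno]{amsart}
\usepackage[margin=0.85in]{geometry}
\usepackage{amsmath,amssymb}
\usepackage{microtype}
\usepackage[hidelinks]{hyperref}

\newcommand{\Irr}{\operatorname{Irr}}
\newcommand{\wt}{\operatorname{wt}}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\ad}{\operatorname{ad}}
\newcommand{\GL}{\operatorname{GL}}
\newcommand{\SO}{\operatorname{SO}}
\newcommand{\Q}{\mathbb Q}
\newcommand{\E}{\mathbb E}
\newcommand{\PP}{\mathbb P}
\newcommand{\bG}{\mathbf G}
\newcommand{\bH}{\mathbf H}
\newcommand{\bL}{\mathbf L}
\newcommand{\bT}{\mathbf T}
\newcommand{\bU}{\mathbf U}

\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}

\title{Zeros and Roots of Unity for Characters of Arbitrary Finite Groups}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We show that every irreducible character of a finite group is zero or a root of unity on at least two fifths of the group. This improves Thompson's bound of one third, and it is within $0.0016$ of the best possible constant. The proof uses the classification of finite simple groups.
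\end{abstract}

\maketitle

\section{Introduction}

For an irreducible character $\chi$ of a finite group $G$, put
\[
\lambda(\chi)=\frac{1}{|G|}\bigl|\{g\in G:\chi(g)\text{ is zero or a root of unity}\}\bigr|.
\]
A classical theorem of Thompson gives $\lambda(\chi)>1/3$ \cite[Problem 3.15]{Isaacs}. Miller asked whether this is best possible, and conjectured that the greatest lower bound is $1/2$ \cite[Question 1]{Miller}. The bound $1/2$ holds for nilpotent groups \cite{Miller}, for groups with a Sylow tower \cite{MoretoNavarro}, and, by work of Bian and Yang, for all solvable groups \cite{BianYang}. It fails in general: Navarro and Sambale found a character with $\lambda(\chi)=511/1152\approx0.4436$, and left the optimal constant as an open problem \cite{NavarroSambale}. We know of no earlier improvement of Thompson's constant that is valid for all finite groups. We prove the following.

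\begin{theorem}\label{thm:main}
Let $G$ be a finite group and let $\chi\in\Irr(G)$. Then
\[
\lambda(\chi)\geq\frac25.
\]
\end{theorem}

Together with the examples in Section~\ref{sec:examples}, this gives
\[
0.4\leq\inf_{G,\chi}\lambda(\chi)\leq\frac{253}{630}<0.4016.
\]
We do not determine the infimum exactly.

The theorem reduces to a statement about the values of an extension of a character $\theta$ of a quasisimple group on a single coset. If the field of values $\Q(\theta)$ contains no root of unity of prime order $\ell\geq5$, it is enough to use the orthogonality of $\theta$ to one Galois conjugate. The main difficulty lies in the remaining characters, which occur in groups of Lie type of unbounded rank. For these we compare $\theta$ with a character of a Levi subgroup by means of Lusztig induction on a coset.

Our notation is as follows. The \emph{weight} $\wt(\alpha)$ of a cyclotomic integer $\alpha$ is $0$ if $\alpha=0$, is $1$ if $\alpha$ is a root of unity, and is $2$ otherwise. By Kronecker's theorem it depends only on $|\alpha|$, and clearly
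\begin{equation}\label{eq:sub}
\wt(\alpha+\alpha')\leq\wt(\alpha)+\wt(\alpha'),\qquad \wt(\alpha\alpha')\leq\wt(\alpha)\wt(\alpha').
\end{equation}
The symbols $\PP$ and $\E$ denote proportion and average over a finite set. We write $\zeta_n$ for a primitive $n$th root of unity and $\pi$ for the set of primes $\ell\geq5$. The Galois automorphism $\sigma$ squares the roots of unity of $\pi$-order and fixes those of $\{2,3\}$-order.

We shall show that $\E\wt(\chi)\leq6/5$. We begin with two lemmas on averages.

\section{Cyclotomic integers}

Let $\tr(\alpha)$ be the average of the Galois conjugates of $\alpha$, and put $\langle\alpha,\alpha'\rangle=\tr(\alpha\overline{\alpha'})$ and $M(\alpha)=\langle\alpha,\alpha\rangle$. This form is rational, symmetric and positive definite, and $M(\alpha)\geq1$ for every nonzero cyclotomic integer $\alpha$.

Call a cyclotomic integer $\alpha$ \emph{small} if $M(\alpha)<\wt(\alpha)$. By Cassels \cite[Lemma 3]{Cassels}, a small $\alpha$ is a sum of two roots of unity. Hence there are roots of unity $\xi,\eta$ with
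\begin{equation}\label{eq:small}
\alpha=\xi(\eta+\eta^{-1}),\qquad|\alpha|^2=2+\eta^2+\eta^{-2},\qquad M(\alpha)=2-\frac2{\varphi(n)},
\end{equation}
where the order $n$ of $\eta^2$ is a prime in $\pi$ or a product of at least three distinct primes. In particular, $M(\alpha)\geq3/2$ whenever $\wt(\alpha)=2$. A Galois automorphism that fixes $|\alpha|^2$ in \eqref{eq:small} sends $\eta^2$ to $\eta^{\pm2}$.

Let $S$ be a finite group, let $\theta\in\Irr(S)$, and let $a$ be an automorphism fixing $\theta$. The \emph{coset function} $f$ of $(\theta,a)$ is the restriction to $Sa$ of an extension of $\theta$ to $S\rtimes\langle a\rangle$. It is unique up to multiplication by a root of unity. Thus a Galois automorphism fixing $\theta$ multiplies $f$ by a root of unity. The coset functions of distinct $a$-invariant characters are orthonormal, and in particular $\E M(f)=1$. We say that a function $f$ is \emph{admissible} if
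\[
\E\wt(f)\leq\frac65\qquad\text{and}\qquad\PP(f=0)\geq\frac1{10}.
\]
Both conditions hold if $\PP(f\neq0)\leq3/5$.

\begin{lemma}\label{lem:galois}
Let $f$ be the coset function of $(\theta,a)$. If $\theta^\sigma=\theta$, then $\E\wt(f)\leq1$. If $\theta^\sigma\neq\theta$ and $\zeta_\ell\notin\Q(\theta)$ for all $\ell\in\pi$, then $f$ is admissible.
\end{lemma}

\begin{proof}
If $\theta^\sigma=\theta$, then $\sigma$ fixes $|f|^2$. Since $2\not\equiv\pm1\pmod\ell$ for $\ell\in\pi$, no value of $f$ is small, and $\E\wt(f)\leq\E M(f)=1$.

In the second case, choose for each $\ell\in\pi$ an automorphism $\tau$ that fixes $\theta$ and moves $\zeta_\ell$. Then $f^\tau=cf$ for a root of unity $c$. After multiplying $f$ by a root of unity of $\ell$-power order, we may assume that $c$ has order prime to $\ell$. If $\xi$ is a root of unity that is a value of $f$, or that appears in a small value as in \eqref{eq:small}, then $\xi^\tau=\pm c\xi$. So the order of $\xi$ is prime to $\ell$. Doing this for each of the finitely many relevant primes, we obtain $\xi^\sigma=\xi$.

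We claim that every value $\alpha$ of $f$ satisfies
\begin{equation}\label{eq:pointwise}
\wt(\alpha)\leq\frac65M(\alpha)-\frac15\langle\alpha,\alpha^\sigma\rangle.
\end{equation}
If $\alpha$ is not small, this follows from the Cauchy--Schwarz inequality. If $\alpha$ is small and $\eta^\sigma=\eta^k$, then
\[
\langle\alpha,\alpha^\sigma\rangle=2\tr(\eta^{1+k})+2\tr(\eta^{1-k}).
\]
The largest prime factor $\ell$ of $n$ divides the orders of $\eta^{1\pm k}$, so both traces have absolute value at most $1/(\ell-1)$. If $n=\ell$, we may take $\eta$ of order $\ell$, and the right side of \eqref{eq:pointwise} is $12/5-8/(5(\ell-1))\geq2$. If $n=30$, then $\eta^{1-k}$ has order $5$, so $\langle\alpha,\alpha^\sigma\rangle\leq0$, while $M(\alpha)=7/4$. Otherwise $\ell\geq7$, $M(\alpha)\geq11/6$ and $\langle\alpha,\alpha^\sigma\rangle\leq2/3$. This proves the claim.

Since $f$ and $f^\sigma$ are orthogonal, \eqref{eq:pointwise} gives $\E\wt(f)\leq6/5$. Let $u$ and $v$ be the proportions of values of weight $1$ and $2$. We have $\E M(f+f^\sigma)=2$, and $M(f+f^\sigma)=4$ where $f$ is a root of unity. Hence $u\leq1/2$. Since $u+3v/2\leq1$, it follows that $u+v\leq5/6$.
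\end{proof}

The next lemma will take the place of Galois orthogonality when $\zeta_\ell\in\Q(\theta)$.

\begin{lemma}\label{lem:compare}
Let $f$ and $g$ be functions from finite sets $X$ and $X'$ to the cyclotomic integers, with $\E M(f)=\E M(g)=1$. Let $t$ map both $X$ and $X'$ to a set $\mathcal T$, and suppose that
\begin{equation}\label{eq:couple}
\E_X\bigl(f\cdot h(t)\bigr)=\E_{X'}\bigl(g\cdot h(t)\bigr)
\end{equation}
for every function $h$ on $\mathcal T$. Divide $\mathcal T$ into good and bad elements, and choose a cyclotomic integer $\alpha_t$ for each good $t$. Assume that $g$ has no small value where $t$ is good, and that on $X$
\[
\PP(t\text{ is good and }f\neq\alpha_t)\leq\delta,\qquad\PP(t\text{ is bad})\leq\beta.
\]
Then
\[
\E\wt(f)\leq\frac{22}{21}+\frac{32}7\delta+2\beta.
\]
\end{lemma}

\begin{proof}
Let $\alpha,\alpha'$ be nonzero cyclotomic integers with $\alpha'$ not small. Then
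\begin{equation}\label{eq:dual}
\wt(\alpha)\langle\alpha',\alpha\rangle\leq M(\alpha)M(\alpha').
\end{equation}
This is clear if $\alpha=\alpha'$. Otherwise $M(\alpha-\alpha')\geq1$, so $2\langle\alpha',\alpha\rangle\leq M(\alpha)+M(\alpha')-1\leq M(\alpha)M(\alpha')$.

Let $X_0$ be the subset of $X$ where $t$ is good and $\alpha_t\neq0$. On $X_0$ put $A=\wt(\alpha_t)$ and $B=\langle f,\alpha_t\rangle/M(\alpha_t)$, and put $A=B=0$ elsewhere. By \eqref{eq:couple} we may replace $f$ by $g$ in computing $\E(AB)$, so \eqref{eq:dual} gives $\E(AB)\leq\E M(g)=1$. Since $A\leq\frac43M(\alpha_t)$, the Cauchy--Schwarz inequality gives $\E(AB^2)\leq\frac43\E M(f)$. Hence
\[
\E\bigl(A(6B+B^2)\bigr)\leq\frac{22}3.
\]
The function $A(6B+B^2)$ equals $7\wt(f)$ where $t$ is good and $f=\alpha_t$. It is zero where $t$ is bad, and it is always at least $-18$. So the first of these sets contributes at most $22/21+18\delta/7$ to $\E\wt(f)$. Its complement contributes at most $2\delta+2\beta$.
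\end{proof}

\section{Fields of values}

Let $\bG$ be a simple, simply connected algebraic group in characteristic $p$ with Weyl group $W$. Let $F$ be a Frobenius map defining $\bG$ over $\mathbb F_Q$, and let $S=\bG^F$ be quasisimple. Let $\theta\in\Irr(S)$ lie in the Lusztig series $\mathcal E(S,s)$, and let $C(s)$ be the centralizer of $s$ in the dual group $\bG^*$. We call $\theta$ \emph{exceptional} if $s\neq1$ and $C^\circ(s)$ has a component of type $E_6$ or $E_7$. We write $x=x_sx_u$ for the Jordan decomposition, and refer to \cite{Carter} for standard facts.

Let $I$ be the group of inner-diagonal automorphisms of $S$, and let $D$ be its image in $\operatorname{Out}(S)$. We write $F_q$ for the field automorphism and $\gamma$ for a graph automorphism of order $2$. Put $\iota=1$ if $-1\in W$, and $\iota=\gamma$ otherwise. For $k=\pm p^i$, let $\tau_k$ be the Galois automorphism that raises $p'$-roots of unity to the $k$th power and fixes those of $p$-power order.

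We use three known facts. The first two also apply to Levi subgroups.

\begin{enumerate}
\item[(F1)] If $p$ is odd and good, and $k$ is a nonzero square in $\mathbb F_Q$, then $x_sx_u^k$ is conjugate to $x$ \cite{TiepZalesskii}.
\item[(F2)] If $\ell\neq p$ is good and does not divide the order of $s$, then $\theta$ is $\ell$-rational. Indeed, $\mathbf M=C_{\bG}(x_\ell)$ is a Levi subgroup, $\theta(x)={}^*R_{\mathbf M}^{\bG}(\theta)(x)$, and the constituents of ${}^*R_{\mathbf M}^{\bG}(\theta)$ contain the central $\ell$-element $x_\ell$ in their kernels.
\item[(F3)] A unipotent character is determined by its multiplicities in the Deligne--Lusztig characters if all components have type $A$, $B$, $C$ or $D$. In types $E_6$ and $E_7$, at most two unipotent characters have the same multiplicities \cite[\S6]{DigneMichel}. The field of values of a unipotent character is $\Q$ or imaginary quadratic, except for the four characters $E_8[\zeta_5^i]$ \cite{Geck}.
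\end{enumerate}

\begin{lemma}\label{lem:twist}
Suppose that $s\neq1$, that $\theta$ is not exceptional, and that $a\in\operatorname{Aut}(S)$ fixes $\theta$. Suppose that $F_{p^i}\iota^j\in\langle a\rangle I$, and let $\tau$ be a Galois automorphism that raises $p'$-roots of unity to the power $k=(-1)^jp^i$. Then $\theta^\tau=\theta^d$ for some $d\in D$ such that $d^2$ fixes $\theta$.
\end{lemma}

\begin{proof}
Take a regular embedding $\bG\leq\widetilde\bG$ and extend $\iota$ to the Chevalley involution of $\widetilde\bG$. Then $b=F_{p^i}\iota^j$ acts on maximal tori, up to conjugation, as the $k$th power map. So $b$ and $\tau$ permute the Deligne--Lusztig characters of $\widetilde\bG^F$ in the same way. By (F3) and Lusztig's Jordan decomposition, a character $\widetilde\theta$ above $\theta$ is determined by its multiplicities, and hence $\widetilde\theta^\tau=\widetilde\theta^b$. Thus $\theta^\tau$ is $D$-conjugate to $\theta^b$, and therefore to $\theta$.

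Write $\theta^\tau=\theta^d$. The same argument gives $\overline\theta=\theta^{\iota d'}$ with $d'\in D$. As $\tau$ commutes with complex conjugation, $\theta^{d\iota d'}=\theta^{\iota d'd}$. Since $\iota$ inverts $D$, it follows that $d^2$ fixes $\theta$.
\end{proof}

\begin{lemma}\label{lem:spin}
Let $S=\operatorname{Spin}(V)$, where $\dim V=2n$ and $p$ is odd, and suppose that $\gamma^n$ fixes $\theta$. If $\theta$ is invariant under $\SO(V)$, or is a character of $\Omega(V)$, then $\tau_{-1}$ fixes $\theta$.
\end{lemma}

\begin{proof}
Put $x^*=x_s^{-1}x_u$. We must show that $\theta(x^*)=\theta(x)$. Inversion on a maximal torus is induced by an isometry of determinant $(-1)^n$. Since $C_\bG(x_s)$ is connected, Lang's theorem gives $g\in\operatorname{O}(V)$ of this determinant that inverts $x_s$ and acts on $C_\bG(x_s)$ as a Chevalley involution times an inner automorphism. So $g$ fixes each geometric unipotent class of $C_\bG(x_s)$. The image of $C_\bG(x_s)$ in the orthogonal group is a product of general linear groups and of the groups $\SO(V_\pm)$, where $V_\pm$ are the $\pm1$-eigenspaces. As $g$ acts on $V_\pm$ by isometries, it also fixes the rational unipotent classes of this product \cite{Wall}. Hence $x^*$ is $\SO(V)$-conjugate to $\gamma^n(x)$. This settles the first case.

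Now let $x\in\Omega(V)$. If $x$ has a Jordan block of odd size with eigenvalue other than $\pm1$, then its centralizer in $\SO(V)$ has an element of nontrivial spinor norm. In this case $x^*$ is $\Omega(V)$-conjugate to $\gamma^n(x)$. Otherwise $(V_+\oplus V_-)^\perp$ is an orthogonal sum of spaces $U_i\otimes U_i'$, where $U_i$ and $U_i'$ are symplectic over an extension field, $\dim U_i'=2$, and $x_u$ and $x_s$ act through $\operatorname{Sp}(U_i)$ and $\operatorname{SL}(U_i')$ respectively. Semisimple elements of $\operatorname{SL}(U_i')$ are real, and $\operatorname{SL}(U_i')\leq\Omega(V)$. So $x^*$ is $\Omega(V)$-conjugate to $x$.
\end{proof}

We say that $a$ has \emph{parameters} $(q,\varepsilon)$ if $F=F_0^m$ and $\langle a\rangle I=\langle F_0\rangle I$, where $F_0=F_q$ for $\varepsilon=1$ and $F_0=F_q\gamma$ for $\varepsilon=-1$.

\begin{lemma}\label{lem:fields}
Suppose that $a$ fixes $\theta$, that $\zeta_\ell\in\Q(\theta)$ for some $\ell\in\pi$, and that $\theta\neq E_8[\zeta_5^i]$. Then $\ell$ divides the order of $s$, the automorphism $a$ has parameters $(q,\varepsilon)$, and one of the following holds.
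\begin{enumerate}
\item[(i)] $\bG$ has type $A_{n-1}$ with $n\geq3$, type $D_n$ with $n\geq5$ odd, or type $E_6$, and either $q\geq8$ or $(q,\varepsilon)=(4,-1)$.
\item[(ii)] $\bG$ has type $B_n$ with $n\geq3$ or type $D_n$ with $n\geq6$ even, and $q\geq9$ is odd.
\item[(iii)] $\bG$ has type $E_7$ or $E_8$, and $q\geq8$. In type $E_8$, $\theta$ is exceptional.
\end{enumerate}
If $\theta$ is exceptional, then $C(s)$ is a proper Levi subgroup.
\end{lemma}

\begin{proof}
By (F3), $s\neq1$. If $\ell$ is good, then (F1) and (F2) show that $\ell$ divides the order of $s$. Suppose that $\bG=E_8$ and that $\ell=5$ does not divide the order of $s$. An automorphism moving only $5$-power roots of unity preserves the multiplicities of $\theta$, so its square fixes $\theta$ by (F3). This is impossible. Thus $\ell$ divides the order of $s$, and in particular $\ell\neq p$. Note that $\ell\mid q^2-1$ forces $q=4$ or $q\geq8$.

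Suppose first that $\theta$ is exceptional. Then $\bG$ is $E_7$ or $E_8$, and $a$ has parameters $(q,1)$. As $s$ has order greater than $3$, the group $C(s)$ is a Levi subgroup and $\theta$ is $D$-invariant. The characters $\theta^{\tau_q}$ and $\theta^{F_q}=\theta$ have the same multiplicities, so $\tau_q^2$ fixes $\theta$ and $\ell\mid q^2-1$. If $q=4$, then $\theta^{\tau_2}$ is $\theta^{F_2}$ or the unique other character with the same multiplicities. Applying this twice gives $\theta^{\tau_4}=\theta^{F_4}=\theta$, so $\ell\mid3$, a contradiction. Hence (iii) holds.

Suppose next that $\theta$ is not exceptional and $\iota\notin\langle a\rangle I$. Then $\bG$ has one of the types in (i). The preimage of $\langle a\rangle I$ in $\langle F_p\rangle\times\langle\gamma\rangle$ contains $F$ but not $\gamma$, so it is cyclic and $a$ has parameters. By Lemma~\ref{lem:twist}, $\tau_{\varepsilon q}^2$ fixes $\theta$, so $\ell\mid q^2-1$. If $q=4$, then $|D|$ is odd, so $\tau_{4\varepsilon}$ fixes $\theta$ and $\varepsilon=-1$. Hence (i) holds.

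Finally, suppose that $\theta$ is not exceptional and $\iota\in\langle a\rangle I$. Then $\theta\neq\theta^{\tau_{-1}}=\theta^d$ by Lemma~\ref{lem:twist}, so $|D|$ is even and $p$ is odd. In type $A$, a Galois automorphism that fixes $\zeta_p$ and the $D$-orbit of $\theta$ also fixes $\theta$ (\cite{Turull} and \cite[Theorem 6.1]{SchaefferFryVinroot}). In type $C$, the element $x_s^{-1}x_u$ is conjugate to $x$ \cite{Wall}. So these types do not occur.

In type $D_n$ we apply Lemma~\ref{lem:spin}. If $n$ is odd, we first replace $\theta$ by a $\gamma$-invariant $D$-conjugate, which exists because the $D$-orbit of $\theta$ is $\gamma$-stable \cite[Theorem A]{Spaeth}. The lemma shows that $\theta$ is not $\SO(V)$-invariant, so $|Z(S)|=4$, and that $\theta$ is not a character of $\Omega(V)$. Hence $\gamma$ moves the central character of $\theta$. It follows that $n$ is even and $S$ is untwisted. Also $n\neq4$, since in that case every $\theta$ is a character of $\Omega(V)$ up to triality. Therefore $a$ involves no graph automorphism.

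We are left with types $B_n$, $D_n$ and $E_7$ as in (ii) and (iii), and $a$ has parameters $(q,1)$. Lemma~\ref{lem:twist} gives $\ell\mid q^2-1$, so $q\geq9$.
\end{proof}

\begin{lemma}\label{lem:others}
Let $S$ be a quasisimple group that is not a quotient of a group $\bG^F$ as above, and let $\theta\in\Irr(S)$. Then $\zeta_\ell\notin\Q(\theta)$ for all $\ell\in\pi$.
\end{lemma}

\begin{proof}
We use the classification. For alternating groups and their double covers, $\Q(\theta)$ has degree at most $2$. In the Suzuki and Ree groups, the unipotent characters have values in $\Q(\zeta_{24})$. Any other character is real, or is Lusztig induced from the product of a linear character and a cuspidal unipotent character of ${}^2B_2$. The latter has values in $\Q(\zeta_4)$, and $-1\in W^F$, so in both cases $\tau_{-1}$ fixes $\theta$.

For the covers of the sporadic groups, the Tits group and the exceptional covers, consider the Galois automorphisms moving only $\ell$-power roots of unity. The irrationalities in \cite{Atlas} show that they act on $\Q(\theta)$ through a group of order $1$, $2$, $3$ or $5$, which is not divisible by $\ell-1$. The tables for the covers of ${}^2E_6(2)$ are not all printed there, so we treat this group directly. By Lemma~\ref{lem:twist}, and since the unipotent characters have values in $\Q(\zeta_3)$, the automorphism $\tau_{-2}$ fixes every class of $3.{}^2E_6(2)$. Its square then fixes every class of the central extension by $2^2$, and it moves $\zeta_\ell$.
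\end{proof}

\section{Lusztig induction on a coset}\label{sec:lusztig}

Let $S=\bG^F$, and suppose that $a$ fixes $\theta$ and has parameters $(q,\varepsilon)$. Replacing $a$ by $a^k$, with $k$ prime to $|S\rtimes\langle a\rangle|$, replaces the values of the coset function $f$ by Galois conjugates. So we may assume that $a$ is the restriction of a Frobenius map $\phi$ of $\bG$ over $\mathbb F_q$ that commutes with $F$ and satisfies
\[
\phi^m=\ad(h)F,\qquad\phi(h)=zh,
\]
for some $h\in\bG$ and $z\in Z(\bG)$. For $x=x_0\phi\in S\phi$, put
\[
y(x)=x_0\phi(x_0)\cdots\phi^{m-1}(x_0)h,
\]
and let $t(x)$ be the $\bG$-class of the semisimple part of $y(x)$. We are free to replace $(\phi,h)$ by $(x,y(x))$.

If $x_0=b^{-1}\phi(b)$, then $by(x)b^{-1}=hF(b)b^{-1}$. This is the Shintani correspondence. It is a bijection from the $S$-classes in $S\phi$ to the $\bG^\phi$-classes in
\[
h\bG^\phi=\{y\in\bG:\phi(y)=zy\},
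\]
and it preserves proportions of elements. We may therefore regard $f$ as a class function on $h\bG^\phi$.

The proof of the next lemma uses restriction of scalars, following Digne \cite{Digne} and Ruhstorfer \cite{Ruhstorfer}. We write $s_\pi$ for the $\pi$-part of $s$.

\begin{lemma}\label{lem:lusztig}
\begin{enumerate}
\item[(a)] Suppose that $y(x)$ is regular semisimple, with centralizer $\bT$, and that $f(x)\neq0$. Then some $x$-invariant character of $\bT^F$ lies in the geometric class of $s$.
\item[(b)] Let $\bL^*$ be $C(s)$ or $C^\circ(s_\pi)$, and suppose that it is a Levi subgroup containing $C(s)$. Let $\bL$ be dual to $\bL^*$. Then $\phi$ can be chosen to stabilize $\bL$ and the character $\psi\in\mathcal E(\bL^F,s)$ corresponding to $\theta$. A coset function $g$ of $(\psi,\phi)$ satisfies \eqref{eq:couple} with $X=S\phi$ and $X'=\bL^F\phi$. Moreover, $f(x)=0$ unless $t(x)=t(l)$ for some $l\in\bL^F\phi$.
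\end{enumerate}
\end{lemma}

\begin{proof}
First let $\bL$ be any $\phi$-stable Levi subgroup containing $h$, and let $\bL\bU$ be a parabolic subgroup. On $\bH=\bG^m$ define
\begin{align*}
F'(g_1,\dots,g_m)&=(h^{-1}\phi(g_m)h,\phi(g_1),\dots,\phi(g_{m-1})),\\
\kappa(g_1,\dots,g_m)&=(g_2,\dots,g_m,hg_1h^{-1}).
\end{align*}
Then $F'$ is a Frobenius map, and $\kappa$ is an algebraic automorphism of finite order that commutes with $F'$ and stabilizes $\bL^m$ and $\bU^m$. The first projection identifies $\bH^{F'}$ with $S$, $(\bL^m)^{F'}$ with $\bL^F$, and $\kappa$ with $\phi$. It respects Deligne--Lusztig characters, and hence Lusztig series.

A pair $(x,l)\in S\phi\times\bL^F\phi$ acts on
\[
Y=\{v\in\bH:v^{-1}F'(v)\in\bU^m\}
\]
by $v\mapsto xvl^{-1}$. Let $K(x,l)$ be its Lefschetz number. The quotient $S\backslash Y$ is the affine space $\bU^m$, so
\begin{equation}\label{eq:one}
\E_xK(x,l)=1\quad\text{for every }l.
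\end{equation}
If $K(x,l)\neq0$, then the $p'$-part of $(x,l)$ has a fixed point on $Y$ \cite[Theorem 3.2]{DeligneLusztig}. So the $p'$-parts of $x$ and $l$ are $\bH$-conjugate in $\bH\rtimes\langle\kappa\rangle$. Now $x^m$ is the product of an element of $\bH$ with first coordinate $y(x)$ and the central element $(h,\dots,h)^{-1}\kappa^m$. Therefore
\begin{equation}\label{eq:local}
K(x,l)=0\quad\text{unless}\quad t(x)=t(l).
\end{equation}

For (a), take $\phi=x$ and $\bL=\bT$. By \eqref{eq:one} and \eqref{eq:local}, the function $K(\cdot,x)$ is a nonzero multiple of the indicator of the $S$-class of $x$, so it is not orthogonal to $f$. Only $x$-invariant characters of $\bT^F$ contribute to $K(\cdot,x)$. Hence $\theta$ occurs in the isotypic part of some $H_c^i(Y)$ for such a character, and \cite[Theorem 6.2]{DeligneLusztig} gives (a).

For (b), note that $\theta$ determines the $S$-class of the pair $(\bL,\mathcal E(\bL^F,s))$. We may therefore choose $\phi$ to stabilize this pair. Then $\ad(h)$ stabilizes it too, and so $h\in\bL$, because $C(s)\leq\bL^*$. By Bonnaf\'e and Rouquier \cite[Th\'eor\`eme 11.8]{BonnafeRouquier}, the part of $H_c^*(Y)$ in the series of $s$ lies in a single degree and induces a bijection $\mathcal E(\bL^F,s)\to\mathcal E(S,s)$. This bijection commutes with $\phi$, with diagonal automorphisms, and with Galois automorphisms that fix the $p'$-roots of unity. So the preimage $\psi$ of $\theta$ is $\phi$-invariant. Tensoring the cohomology over $\bL^F$ with an extension of $\psi$ gives an extension of $\theta$. Thus, with suitable normalizations,
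\[
f(x)=\E_l\bigl(K(x,l)g(l)\bigr).
\]
Both assertions now follow from \eqref{eq:one} and \eqref{eq:local}.
\end{proof}

\section{Semisimple parts}\label{sec:count}

We keep the notation of Section~\ref{sec:lusztig}, and pass to the Weyl group in the manner of Fulman and Guralnick \cite{FulmanGuralnick}. Let $\bT$ be a $\phi$-stable maximal torus, and let $\phi_w$ be the twist of $\phi$ by $w\in W$. Choose $w\in W$ uniformly, and then choose $t$ uniformly in $\{t\in\bT:\phi_w(t)=zt\}$. The class of $t$ has the same distribution as the class of $y_s$ for $y\in h\bG^\phi$. Indeed, $\mathbf C=C_\bG(y_s)$ is connected, and by Steinberg's formulas both probabilities equal $|\mathbf C^\phi|_p^2/|\mathbf C^\phi|$. Let $\Delta_t$ be the set of roots trivial on $t$.

We call $t$ \emph{good} if $p$ is good for $\mathbf C$ and $\phi$ has no nontrivial fixed point on $Z(\mathbf C)/Z^\circ(\mathbf C)$. The regular unipotent elements of $\mathbf C^\phi$ then form one class. Put
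\[
\beta=\PP(t\text{ is bad}),\qquad\delta=\PP(t\text{ is good and }y_u\text{ is not regular in }\mathbf C),\qquad\nu=\PP(\Delta_t\neq\emptyset).
\]

\begin{lemma}\label{lem:count}
In cases {\rm(i)--(iii)} of Lemma~\ref{lem:fields}, we have the following upper bounds.
\[
\begin{array}{l|ccc}
&\beta&\delta&\nu\\\hline
q=4,\ \text{type }A&0.022&0.023&0.39\\
q=4,\ \text{type }D&0.01&0.027&0.39\\
q=4,\ \text{type }E_6&0.01&0.027&\\
q\geq8,\ \text{types }A,D,E&0.05&0.005&0.25\\
q\geq9,\ \text{type }B&0.064&0.005&0.36
\end{array}
\]
If $q\geq125$, then $\nu\leq0.02$.
\end{lemma}

\begin{proof}
Let $\Psi$ be a closed subsystem stable under $\phi_w$. Let $e=e(\Psi)$ be the number of fixed points of $\phi_w$ on the component group of the common kernel of $\Psi$ in $\bT$. By Lang's theorem, the probability that $\Psi\subseteq\Delta_t$, given $w$, is at most
\begin{equation}\label{eq:det}
\frac{e}{|\det(\phi_w-1\mid\mathbb Z\Psi)|}.
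\end{equation}
Let $N(\Psi)$ be the expected number of $\phi_w$-stable $W$-conjugates of $\Psi$ in $\Delta_t$. Then $N(\Psi)$ is at most the average of \eqref{eq:det} over those $w$ for which $\phi_w$ stabilizes $\Psi$.

Suppose that $\Psi$ has $k$ components of rank $j$, permuted cyclically. By Molien's formula, the average of $1/|\det(\phi_w-1)|$ over a coset of $W(\Psi)$ is $q^{-jk}/R$, where $R=\prod_i(1-\varepsilon_iq^{-kd_i})$, the $d_i$ are the degrees of a component, and the $\varepsilon_i$ are roots of unity. Also $R$ is the proportion of regular elements among the unipotent elements of the corresponding finite group. We have $1/R\leq c(q^k)$, where
\[
c(q)=\prod_{i\geq2}(1-q^{-i})^{-1},\qquad c(4)<1.0893,\quad c(8)<1.0182,\quad c(9)<1.0141.
\]
Writing $c=c(q)$, we obtain for any $\Psi$ with $k$ components
\begin{equation}\label{eq:N}
N(\Psi)\leq e\,c^k\,q^{-\operatorname{rank}\Psi},
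\end{equation}
where $e$ now denotes its largest possible value. All the sums below decrease with $q$.

\emph{The bounds for $\beta$.} In type $A_{n-1}$, the element $t$ is bad exactly when some prime $r$ dividing $\gcd(n,q-\varepsilon)$ divides the multiplicities of all its eigenvalues. If there are $k$ distinct eigenvalues, then $\Delta_t$ has rank $n-k$, has $e\leq n/k$, and lies in one of at most $\binom{n/r-1}{k-1}$ classes. Hence
\[
\beta\leq\sum_rrq^{-n}\bigl((1+cq)^{n/r}-1\bigr).
\]
For $q=4$ we have $r=5$, and the largest value is $5c/256<0.022$. For $q\geq8$ the largest value is $3c/64<0.05$.

In type $D_n$ with $p=2$, a bad $t$ has a component $D_k$ with $k\geq4$, so $\beta\leq\sum_{k\geq4}cq^{-k}<0.006$. In types $B_n$ and $D_n$ with $p$ odd, we have $q\geq9$, and a bad $t$ is of one of three kinds.
\begin{itemize}
\item It has a stable orthogonal block $D_k$ with $k\geq2$. Here $e\leq2$ if $k<n$, and $e\leq4$ if $k=n$. The contribution is at most $c^2(2q^{-2}+4q^{-3})<0.0311$.
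\item It has two such blocks, which are interchanged. This occurs only in type $D_n$ and contributes at most $\sum_{k\geq2}8c^4q^{-2k}<0.0014$.
\item It has no such block, and all its general linear blocks have even size. Here $e=2$. In type $B_n$ the contribution is at most $2cq^{-n}(1+cq)^{\lfloor n/2\rfloor}<0.0318$. In type $D_n$ we have $n\geq6$, and it is at most $4q^{-n}(1+cq)^{n/2}<0.008$.
\end{itemize}

In types $E_n$ we have $e(\Delta_t)\leq9$, and there are at most $76$ classes of nonempty subsystems, at most $8$ of which have rank $4$. The only bad $\Delta_t$ of smaller rank is one class $A_1^3$ in $E_7$, with $e\leq2$. For $q\geq8$ this gives
\[
\beta\leq2c^3q^{-3}+72c^4q^{-4}+684c^8q^{-5}<0.05.
\]
In type $E_6$ with $q=4$, the map $\phi$ inverts $Z(\bG)$, so $e=1$ for Levi subsystems. A bad $\Delta_t$ is then $D_4$, $D_5$, $E_6$ or $A_2^3$, and $\beta\leq c(4^{-4}+4^{-5}+4^{-6})+9c^34^{-6}<0.01$.

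\emph{The bounds for $\delta$ and $\nu$ when $q\geq8$.} If $t$ is good, then the union of each $\phi_w$-orbit of components of $\Delta_t$ has $e=1$. So the expected number $\omega$ of such orbits, counted for good $t$ only, is at most $c\sum_jm_jq^{-j}$. Here $m_j$ is the number of classes of these unions that have rank $j$. We have $m_j\leq3j$, and $(m_1,m_2)$ is at most $(1,3)$ in the simply laced types and at most $(2,4)$ in type $B$. This gives $\omega<0.197$ and $\omega<0.291$ respectively. Now use $\delta\leq(1-1/c)\omega$ and $\nu\leq\omega+\beta$. For $q\geq125$ the same sums give $\nu\leq0.02$.

\emph{The bounds for $\delta$ when $q=4$.} For good $t$ all components have type $A$, and a class of orbits $A_j^k$ contributes at most $q^{-jk}(1/R-1)$ to $\delta$. There are at most two classes for each $(j,k)$, and those with $k\geq2$ contribute less than $0.0006$ in all. In type $A$ the stable components are unitary, so $R\geq15/16$ and $\delta<1/45+0.0006<0.023$. In types $D_n$ and $E_6$ there is at most one class $A_j$ for each $j$, apart from a second class $A_3=D_3$. Hence
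\[
\delta<\frac1{60}+0.0893\Bigl(\frac1{12}+\frac1{64}\Bigr)+0.0006<0.027.
\]

\emph{The bounds for $\nu$ when $q=4$.} If $\Delta_t\neq\emptyset$, choose a minimal nonempty $\phi_w$-stable subsystem $\Psi\subseteq\Delta_t$. Its components are permuted cyclically. In type $D_n$ we have $e=1$, and the contributions are as follows.
\begin{itemize}
\item The class $A_1$ contributes at most $4/15$.
\item On a minimal $A_2$, the map $\phi_w/q$ is a rotation of order $3$ or $6$. This holds for a third of the relevant $w$, and the determinant is at least $13$. The contribution is at most $1/39$.
\item Each of the two classes $A_1^2$ contributes at most $\frac12\cdot\frac{16}{255}$, and $A_1^3$ contributes at most $\frac13\cdot\frac{64}{4095}$. A subsystem $A_3$ is never minimal.
\item In rank $j\geq4$ there are at most $2d(j)-1$ classes, where $d(j)$ is the number of divisors of $j$. They contribute at most $c\sum_{j\geq4}(2d(j)-1)4^{-j}<0.027$.
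\end{itemize}
The total is less than $0.39$. In type $A$ we have $e=1$ unless $t$ is bad, and there is only one class $A_1^2$. Since $\beta<8/255$, the same bound holds.
\end{proof}

\section{Quasisimple groups}

\begin{theorem}\label{thm:quasisimple}
Let $S$ be a finite quasisimple group, let $\theta\in\Irr(S)$, and suppose that $\theta^\sigma\neq\theta$. Then the coset function $f$ of $(\theta,a)$ is admissible for every automorphism $a$ fixing $\theta$.
\end{theorem}

\begin{proof}
By Lemmas~\ref{lem:galois} and~\ref{lem:others}, we may assume that $S=\bG^F$ and that $\zeta_\ell\in\Q(\theta)$ for some $\ell\in\pi$. Then $a$ has parameters, and we use the notation of Sections~\ref{sec:lusztig} and~\ref{sec:count}.

\emph{Step 1. The characters $E_8[\zeta_5^i]$.} The degree formula \cite[\S13.9]{Carter} shows that $\theta$ has defect zero for every prime $r\neq p,5$ such that the order of $q$ modulo $r$ is prime to $5$. A defect group of an extension of $\theta$ then meets $S$ trivially, so $f(x)=0$ if such an $r$ divides the order of $y(x)=x^m$. Hence, if $w$ has order prime to $5$, then $f$ vanishes unless $t$ is a $5$-element. If also $w^4\neq1$, then $|\bT^{\phi_w}|_{5'}\geq3$. In $W(E_8)$, the elements of order divisible by $5$ have proportion $7/25$, and those with $w^4=1$ have proportion less than $1/10$ \cite{CarterWeyl}. Thus
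\[
\PP(f\neq0)\leq\frac7{25}+\frac1{10}+\frac13\Bigl(\frac{18}{25}-\frac1{10}\Bigr)<\frac35.
\]
From now on we are in one of the cases of Lemma~\ref{lem:fields}.

\emph{Step 2. Type $A_{n-1}$, when a prime $r\geq5$ divides $|C(s):C^\circ(s)|$.} The multiset of eigenvalues of a lift of $s$ to $\GL_n$ is invariant under the group $\mu_r$ of $r$th roots of unity. Fix a multiplicity $k$ that occurs, and let $\Sigma$ be the set of eigenvalues of multiplicity $k$. Suppose that $t$ is regular and that $f$ does not vanish at $t$. By Lemma~\ref{lem:lusztig}(a), some map $\xi\mapsto b\xi^{\varepsilon q}$ permutes $\Sigma$, and $w$ permutes $|\Sigma|$ disjoint $k$-sets with the same cycle type. For a given cycle type, the proportion of such $w$ is at most the reciprocal of its centralizer order in $\operatorname{Sym}(\Sigma)$.

Consider a cycle of length $j$ on $\Sigma/\mu_r$, and let $i$ be the order of $(\varepsilon q)^j$ modulo $r$. The cycle type above it is $(j^r)$ or $(rj)$ if $i=1$, and is $(j,(ij)^{(r-1)/i})$ if $i>1$. In each case the reciprocals of the centralizer orders sum to at most $A/j$, where $A=1/4$. If $q=4$, we may take $A=5/24$. So the proportion of possible $w$ is at most the coefficient of $X^{|\Sigma|/r}$ in $\exp(\sum_jAX^j/j)=(1-X)^{-A}$, which is at most $A$. Lemma~\ref{lem:count} gives $\PP(f\neq0)\leq A+\nu<3/5$.

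In all other cases, put $\bL^*=C(s)$ if $\theta$ is exceptional, and $\bL^*=C^\circ(s_\pi)$ otherwise. This is a proper Levi subgroup. It contains $C(s)$, since the component groups of $C(s)$ and $C(s_\pi)$ have coprime orders. Let $\bL$, $\psi$ and $g$ be as in Lemma~\ref{lem:lusztig}(b).

\emph{Step 3. The bound for $\E\wt(f)$.} If $\theta$ is exceptional, then $\psi$ is a linear character times a unipotent character. By (F3), $|g|^2$ is rational, so $g$ has no small value. Otherwise $\psi$ is a linear character times a $\phi$-invariant character in the series of a $\{2,3\}$-element. By (F1), (F2) and \eqref{eq:small}, $g$ has no small value unless $p=5$ and $Q$ is not a square.

Suppose that $g$ has no small value. For good $t$, let $\alpha_t$ be the value of $f$ on the class where $y_u$ is regular in $\mathbf C$. Every row of Lemma~\ref{lem:count} has $\frac{32}7\delta+2\beta<0.152<\frac{16}{105}$. So Lemma~\ref{lem:compare} gives $\E\wt(f)\leq6/5$.

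In the remaining case $p=5$, $m$ is odd and $q\geq125$. It is enough to show that $g(l)$ is not small when $y(l)$ is regular semisimple, for we can then apply Lemma~\ref{lem:compare} with only the regular classes declared good, and with $(\delta,\beta)=(0,0.02)$. By (F2), we need only show that $|g(l)|^2$ is fixed by each Galois automorphism $\rho$ moving only $5$-power roots of unity. By Lemma~\ref{lem:twist}, $\theta^\rho=\theta^d$ for a $2$-element $d\in D$, and hence $\psi^\rho=\psi^d$. Regard $l$ as a Frobenius map. On the torus $C_\bG(y(l))\leq\bL$ we have $l^m=F$. For a $2$-element $z'\in Z(\bG)$, choose $b$ in this torus with $l(b)=bz'$. Then
\[
b^{-1}F(b)=z'\,l(z')\cdots l^{m-1}(z').
\]
Since $m$ is odd and $l$ acts on the Sylow $2$-subgroup of $Z(\bG)$ with $2$-power order, the right side runs through that subgroup. So $d$ is induced by such an element $b$, and $\ad(b)$ commutes with $l$. The same operator therefore extends both $\psi$ and $\psi^d$ to $l$, and $\rho$ fixes $|g(l)|^2$.

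\emph{Step 4. The bound for $\PP(f=0)$.} Let $P$ be the proportion of $w\in W$ whose torus is $\bG^\phi$-conjugate into $\bL$. By Lemma~\ref{lem:lusztig}(b), $f$ vanishes at the regular elements of the other tori. So $\PP(f=0)\geq1-P-\nu$, and outside type $E_6$ it suffices to show that $P\leq1/2$.

Suppose that $-1\in W$. The elements counted by $P$ are those with a fixed point in the twisted action on $W/W_\bL$. The average number of fixed points is $1$, and $-1$ pairs them off. Hence $P\leq1/2$.

Suppose that $\bG$ has type $D_n$ with $n$ odd. Choose a $\phi$-orbit of general linear blocks of $\bL$, consisting of $i$ blocks of size $k$. If $w$ is counted by $P$, then the signed permutation $\phi_w/q$ permutes $i$ disjoint signed $k$-sets cyclically, returning with a prescribed sign. A group of order $2i$, generated by shift and negation, acts freely on the sequences of sets with this property. Their expected number is at most $1$ if $ik<n$, and at most $2$ if $ik=n$. So $P\leq1/2$ unless $i=1$ and $k=n$. In that case the sign of each cycle is prescribed, and $P\leq2\binom{2n}n4^{-n}\leq63/128$.

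In type $E_6$, one ninth of the elements $w$ make $\phi_w$ irreducible on the rational span of the roots. The corresponding torus lies in no proper $\phi$-stable Levi subgroup. It has order $q^6+\varepsilon q^3+1\geq4033$, with $\{2,3\}$-part at most $3$. If $t$ is not regular, then $\Delta_t$ has rank $6$, so $t$ is a $\{2,3\}$-element. Hence $\PP(f=0)\geq\frac19(1-\frac3{4033})>\frac1{10}$.

Finally let $\bG$ have type $A_{n-1}$. If $\phi$ permutes the $i\geq2$ blocks of $\bL$ transitively, then $P\leq1/i$. Otherwise one orbit of blocks has total size $n_0$ with $0<n_0<n$. By Lemma~\ref{lem:lusztig}(b), $f$ vanishes unless the eigenvalues of $t$ have a submultiset of size $n_0$ stable under $\xi\mapsto z^{-1}\xi^{\varepsilon q}$. In that event, either $w$ has an invariant set of size $n_0$, or $t$ has a repeated eigenvalue along some cycle of $w$. The first has probability at most $2/3$ by Dixon \cite[Lemma 2]{Dixon}. The expected number of cycles of length $j$ is at most $1/j$, so by \eqref{eq:det} the second has probability at most
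\[
\sum_{r\text{ prime}}\ \sum_{k\geq1}\frac e{rk}\cdot\frac{q^k-\varepsilon^k}{q^{rk}-\varepsilon^{rk}}.
\]
Here $e=1$ unless $rk=n$, in which case $e\leq\gcd(r,q-\varepsilon)$. For $q=4$ the sum is less than
\[
\frac16+\frac1{39}+\frac1{68}+\frac1{205}+\frac1{378}+0.002<0.22,
\]
and for $q\geq8$ it is less than $0.11$. Thus $\PP(f=0)\geq1/3-0.22>1/10$.
\end{proof}

\section{Arbitrary finite groups}

We first note that admissibility passes to products. Let $X$ and $Y$ be random cyclotomic integers with $\E M(X)=1$, and suppose that $Y$ is admissible conditionally on each value of $X$. Let $u$ and $v$ be the probabilities that $X$ has weight $1$ and $2$. Then
\begin{equation}\label{eq:product}
\E\wt(XY)\leq\frac65u+2\cdot\frac9{10}v=\frac65\Bigl(u+\frac32v\Bigr)\leq\frac65,
\end{equation}
and so $XY$ is admissible.

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Since $2(1-\lambda(\chi))\leq\E\wt(\chi)$, it suffices to prove that $\E\wt(\chi)\leq6/5$. We use induction on $|G:Z(\chi)|$. We may assume that $\chi$ is faithful and nonlinear, and we put $Z=Z(G)$.

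As in \cite{BianYang}, we first pass to primitive characters. If $\chi=\mu^G$ with $\mu$ a character of a proper subgroup, then \eqref{eq:sub} shows that $\wt(\chi)$ is bounded by the induced class function $\wt(\mu)^G$. Hence $\E\wt(\chi)\leq\E\wt(\mu)\leq6/5$. So we may assume that $\chi$ is primitive.

Let $N/Z$ be a minimal normal subgroup of $G/Z$. Then $\chi_N$ is a multiple of some $\vartheta\in\Irr(N)$. After passing to a finite central extension of $G$, we can write
\[
\chi=\mu\alpha,
\]
where $\alpha$ extends $\vartheta$ and $\mu$ is an irreducible character with $N$ in its kernel \cite[Chapter 11]{Isaacs}. The center of $\mu$ has index at most the original index $|G:N|$, so $\E\wt(\mu)\leq6/5$ by induction. We show that either $\E\wt(\alpha)\leq1$ on every coset of $N$, or $\alpha$ is admissible on every coset of $N$. The result then follows from \eqref{eq:sub} in the first case, and from \eqref{eq:product} in the second.

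Suppose first that $N/Z$ is abelian. By primitivity $Z(N)=Z$, so $\vartheta$ is fully ramified over $Z$. Thus the matrices representing a transversal of $Z$ in $N$ form a basis of the full matrix algebra. Now $|\alpha(g)|^2$ is the trace of conjugation by $g$ on this algebra. It is the sum of the values of a linear character of $C_{N/Z}(g)$, and so it is an integer. Hence $\wt(\alpha)\leq|\alpha|^2$, and the latter has average $1$ on every coset of $N$.

Suppose next that $N/Z$ is nonabelian. Then $N$ is the central product of $Z$ and of $G$-conjugate quasisimple groups $S_1,\dots,S_k$, and $\vartheta$ is the product of a linear character of $Z$ and of $G$-conjugate characters $\theta_i\in\Irr(S_i)$. An element $g$ permutes the corresponding tensor factors. The trace of such an operator is a product over the cycles of $g$. So for uniformly chosen $n\in N$,
\[
|\alpha(gn)|=\prod_j|f_j(x_j)|,
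\]
where each $f_j$ is a coset function of some $\theta_i$, and the $x_j$ are independent and uniformly distributed. If $\theta_1^\sigma=\theta_1$, then Lemma~\ref{lem:galois} and \eqref{eq:sub} give $\E\wt(\alpha)\leq1$ on every coset. If $\theta_1^\sigma\neq\theta_1$, then $f_1$ is admissible by Theorem~\ref{thm:quasisimple}. The product $X$ of the other factors has $\E M(X)=1$ by independence. So \eqref{eq:product} shows that $\alpha$ is admissible on every coset.
\end{proof}

\section{Examples}\label{sec:examples}

The character of Navarro and Sambale \cite{NavarroSambale} takes values $\zeta_5+\zeta_5^{-1}$ and is never a root of unity. We follow this pattern by multiplying a character with many values of that kind by a second character, which turns about half of its roots of unity into values of weight $2$.

\begin{theorem}\label{thm:examples}
There are finite groups $G_m$ and characters $\chi_m\in\Irr(G_m)$ such that
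\[
\limsup_{m\to\infty}\lambda(\chi_m)\leq\frac{253}{630}.
\]
\end{theorem}

\begin{proof}
In $L=\operatorname{PSL}_3(4)$, the elements of order $3$, $5$ and $7$ have proportions $1/9$, $2/5$ and $2/7$. The cover $4_1.L$ has an irreducible character $\mu$ of degree $8$. It has weight $2$ above the elements of order $5$, and weight $1$ above those of order $3$ or $7$ \cite{Atlas}.

Let $m$ be a large prime. By Linnik's theorem there is a prime $r\equiv1\pmod m$ with $r\leq m^{O(1)}$. Let $A$ be the group of functions from $L$ to the $m$th roots of unity in $\mathbb F_r$. For each subgroup $C\leq L$ of order $3$ or $7$, let $B_C$ be the $\mathbb F_r$-space with coordinates indexed by the pairs $(x,y)\in L^2$ with $yx^{-1}\notin C$. Let $a\in A$ multiply the coordinate $(x,y)$ by $a(x)/a(y)$, and let $L$ act by left translation. Then $H=(\prod_CB_C)\rtimes(A\rtimes L)$ acts on the disjoint union $\Omega$ of the $B_C$, and $|\Omega|\leq m^{O(1)}$.

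Choose $h\in H$ uniformly above an element $g\in L$ of order $k\in\{3,5,7\}$. The following assertions hold with probability $1-o(1)$. The $A$-part of $h^k$ is constant on the cosets $\langle g\rangle x$ and takes distinct values on distinct cosets. So $h^k$ has exactly one fixed point on $B_C$ if $C=\langle g\rangle$. If $C\neq\langle g\rangle$, then the least power of $h$ stabilizing $B_C$ acts with uniformly distributed translation part, and its linear part has eigenvalue $1$, coming from the coordinate $(1,g)$. This power has no fixed point on $B_C$. By averaging over an orbit, neither has $h^k$. Hence all cycles of $h$ on $\Omega$ have length divisible by $m$ or $r$, apart from one fixed point when $k\neq5$.

Let $K=\mathbb F_{2^{mr}}$ and $V=K^\Omega$. The group
\[
\Gamma=V\rtimes\bigl((K^\times)^\Omega\rtimes(H\times\operatorname{Gal}(K/\mathbb F_2))\bigr)
\]
acts affinely on $V$. Choose an element above $h$ uniformly. With probability $1-o(1)$, its Galois part is a generator. A fixed point of $h$ then contributes a space of order $2$ to the fixed space of the linear part. A cycle of length divisible by $m$ or $r$ contributes a nonzero space with probability at most $1/(2^m-1)$. So, up to probability $o(1)$, our element has exactly one fixed point on $V$ if $k=5$, and has zero or two fixed points with equal probability if $k=3$ or $7$.

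Let $\widehat\Gamma$ be the fiber product of $\Gamma$ and $4_1.L$ over $L$, and let $G_m=C_m\wr_V\widehat\Gamma$. The natural monomial character $\alpha$ of degree $|V|$ is irreducible on $C_m\wr V$. So $\chi_m=\alpha\mu$ is irreducible by Gallagher's theorem. At an element with $j$ fixed points on $V$, the value of $\alpha$ is a sum of $j$ roots of unity of order dividing $m$, and for $j\leq2$ it has weight $j$. Therefore
\[
1-\lambda(\chi_m)\geq\frac25+\frac12\Bigl(\frac19+\frac27\Bigr)-o(1)=\frac{377}{630}-o(1).\qedhere
\]
\end{proof}

\begin{thebibliography}{99}

\bibitem{BianYang} F. Bian and Y. Yang, \emph{Zeros and roots of unity for characters of solvable groups}, arXiv preprint, September 2026.

\bibitem{BonnafeRouquier} C. Bonnaf\'e and R. Rouquier, \emph{Cat\'egories d\'eriv\'ees et vari\'et\'es de Deligne--Lusztig}, Publ. Math. Inst. Hautes \'Etudes Sci. \textbf{97} (2003), 1--59.

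\bibitem{CarterWeyl} R. W. Carter, \emph{Conjugacy classes in the Weyl group}, Compositio Math. \textbf{25} (1972), 1--59.

\bibitem{Carter} R. W. Carter, \emph{Finite Groups of Lie Type: Conjugacy Classes and Complex Characters}, Wiley, 1985.

\bibitem{Cassels} J. W. S. Cassels, \emph{On a conjecture of R. M. Robinson about sums of roots of unity}, J. Reine Angew. Math. \textbf{238} (1969), 112--131.

\bibitem{Atlas} J. H. Conway, R. T. Curtis, S. P. Norton, R. A. Parker and R. A. Wilson, \emph{Atlas of Finite Groups}, Oxford University Press, 1985.

\bibitem{DeligneLusztig} P. Deligne and G. Lusztig, \emph{Representations of reductive groups over finite fields}, Ann. of Math. \textbf{103} (1976), 103--161.

\bibitem{Digne} F. Digne, \emph{Descente de Shintani et restriction des scalaires}, J. London Math. Soc. \textbf{59} (1999), 867--880.

\bibitem{DigneMichel} F. Digne and J. Michel, \emph{On Lusztig's parametrization of characters of finite groups of Lie type}, Ast\'erisque \textbf{181--182} (1990), 113--156.

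\bibitem{Dixon} J. D. Dixon, \emph{Random sets which invariably generate the symmetric group}, Discrete Math. \textbf{105} (1992), 25--39.

\bibitem{FulmanGuralnick} J. Fulman and R. Guralnick, \emph{Derangements in subspace actions of finite classical groups}, arXiv:1303.5480.

\bibitem{Geck} M. Geck, \emph{Character values, Schur indices and character sheaves}, Represent. Theory \textbf{7} (2003), 19--55.

\bibitem{Isaacs} I. M. Isaacs, \emph{Character Theory of Finite Groups}, Academic Press, 1976.

\bibitem{Miller} A. R. Miller, \emph{Zeros and roots of unity in character tables}, arXiv:2003.13238.

\bibitem{MoretoNavarro} A. Moret\'o and G. Navarro, \emph{$p$-groups and zeros of characters}, arXiv:2301.03917.

\bibitem{NavarroSambale} G. Navarro and B. Sambale, \emph{A counterexample to a conjecture of A. R. Miller}, arXiv:2510.10734.

\bibitem{Ruhstorfer} L. Ruhstorfer, \emph{Derived equivalences and equivariant Jordan decomposition}, arXiv:2010.04468.

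\bibitem{SchaefferFryVinroot} A. A. Schaeffer Fry and C. R. Vinroot, \emph{Fields of character values for finite special unitary groups}, Pacific J. Math. \textbf{300} (2019), 473--489.

\bibitem{Spaeth} B. Sp\"ath, \emph{Extensions of characters in type D and the inductive McKay condition, II}, arXiv:2304.07373.

\bibitem{TiepZalesskii} P. H. Tiep and A. E. Zalesskii, \emph{Unipotent elements of finite groups of Lie type and realization fields of their complex representations}, J. Algebra \textbf{271} (2004), 327--390.

\bibitem{Turull} A. Turull, \emph{The Schur indices of the irreducible characters of the special linear groups}, J. Algebra \textbf{235} (2001), 275--314.

\bibitem{Wall} G. E. Wall, \emph{On the conjugacy classes in the unitary, symplectic and orthogonal groups}, J. Austral. Math. Soc. \textbf{3} (1963), 1--62.

\end{thebibliography}

\end{document}
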